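\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\one}{\mathbf 1}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\pp}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cW}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm e}

\begin{document}

\title{Asymptotic Freeness in a Disordered Floquet Circuit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
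A chaotic quantum dynamics is expected to make observables at distant times free in the sense of Voiculescu. This amounts to the decay of out-of-time-order correlators of all orders. We prove this property for a time-periodic nearest neighbour circuit on $\Z^2$ with any fixed local dimension, qubits included. The gates are random in space and are drawn once and for all. They are dual-unitary in one lattice direction, where the interaction may be arbitrarily weak, and Haar distributed in the other. For almost every realization, the evolved algebra of quasi-local observables becomes free from the initial one as time tends to infinity. The main step is a theorem on the formation of fronts: up to a small error, every traceless local observable eventually becomes a sum of operators which reach out at the maximal velocity. We use no limit of large local dimension, no renewal of the randomness in time and no hypothesis on the spectrum of a transfer matrix.
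\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Under an interacting quantum dynamics a local observable spreads in space and stops commuting with the observables it meets. This phenomenon, known as scrambling, is measured by out-of-time-order correlators. If $\alpha^t$ is the time evolution and $\tau$ is the infinite temperature state, they have the form
\begin{equation}\label{eq:otoc}
\tau\big(\alpha^t(A_1)B_1\,\alpha^t(A_2)B_2\cdots\alpha^t(A_k)B_k\big).
\end{equation}
In a chaotic system without conservation laws, one expects \eqref{eq:otoc} to vanish as $t\to\infty$ for every $k$, whenever all the $A_j$ and $B_j$ have trace zero. For $k=1$ this is mixing. For all $k$ together it says that $\alpha^t(A)$ and $B$ become free \cite{Vo91}, as if one of them had been conjugated by a very large Haar distributed unitary. This prediction comes from the higher order form of the eigenstate thermalization hypothesis \cite{FK19,PFK22,FKP25}. The problem we address is to prove it for a dynamics which is local, has a fixed finite dimension per site, and is the same at every time step.

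Several neighbouring situations are understood. Cipolloni, Erd\H os and Schr\"oder \cite{CES22} proved asymptotic freeness when the Hamiltonian is a large Wigner matrix, a model without spatial structure. When the gates of a local circuit are drawn afresh at each time, averages of \eqref{eq:otoc} with $k=2$ can be computed from a Markov chain \cite{NVH18,KRPS18,BP20}. For time-periodic random circuits, computations are available in the limit of large local dimension \cite{CDC18}. Fritzsch and Claeys \cite{FC25} obtained all orders for a small system coupled to an idealized bath.

The closest results concern dual-unitary circuits \cite{BKP19}. Claeys and Lamacraft \cite{CL20} studied the case $k=2$. Chen and Kudler-Flam \cite{CK25} treated all $k$ and found exponential decay, hence freeness, for a generic class of circuits described through the leading eigenvectors of replica transfer matrices. These matrices run along a light ray, and their width is the distance to the light cone. For two observables at fixed positions this width grows with $t$. We are not aware of an unconditional proof of asymptotic freeness at fixed positions for any local time-independent or time-periodic dynamics of fixed local dimension.

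Here we give such a proof for a family of two-dimensional circuits with static disorder. The system consists of parallel spin chains which move sideways with three different velocities. Each chain undergoes a random brickwork circuit, and two chains interact site by site when they pass each other. We show that, for almost every realization of the gates, all the correlators \eqref{eq:otoc} tend to zero, for arbitrary traceless quasi-local observables.

The difficulty is that a typical gate occurs about $t$ times in \eqref{eq:otoc}, so averaging over it gives no Markov structure. Only the boundary of the light cone meets gates which have not been used before, a fact exploited for Clifford circuits in \cite{FRTPM23}. We first show that asymptotically all the weight of an observable is carried by fronts which stay within a bounded distance of this boundary. We then look at the corner where the future cone of the $A_j$ meets the past cone of the $B_j$. In two dimensions this corner is a long segment. Somewhere along it, the disorder nearly isolates a large block of spins and applies to it a prescribed unitary. The two fronts act non-trivially on a small part of this block and have no time to reach the rest. This is enough to make \eqref{eq:otoc} small, whatever happens inside the cones.

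The model and the two main results, Theorem~\ref{thm:free} on freeness and Theorem~\ref{thm:fronts} on fronts, are presented in Section~\ref{sec:model}. We prove Theorem~\ref{thm:fronts} in Section~\ref{sec:fronts} and deduce Theorem~\ref{thm:free} in Section~\ref{sec:free}. Section~\ref{sec:degenerate} discusses the cases which our assumptions exclude.

\section{Description of the model and main results}\label{sec:model}

\subsection{The circuit}\label{ssec:circuit}

Fix an integer $q\geq2$ and three non-zero integers $v_-<v_0<v_+$ with sum zero, for instance $(-3,1,2)$. In particular $v_-<0<v_+$. A \emph{line} is a pair $\lambda=(\kappa,n)$ with $\kappa\in\{-,0,+\}$ and $n\in\Z$. We call it a $\kappa$-line. Its position at time $s\in\mathbb R$ is
\[
x_\lambda(s)=n+c_\kappa+v_\kappa s .
\]
The real offsets $c_\kappa$ are chosen so that no three lines meet at a point and no two lines meet at a time in $\frac12\Z$.

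Every line carries a chain of $q$-level systems, with sites $(\lambda,y)$, $y\in\Z$. An operator is \emph{local} if it acts on finitely many sites, and it is \emph{trivial} on a set of sites if it acts there as the identity. We denote by $\cA$ the norm closure of the local operators and by $\tau$ its normalized trace. We write $\|\cdot\|$ for the operator norm and $\|X\|_2=\tau(X^*X)^{1/2}$.

The dynamics is made of two kinds of \emph{events}, each located at a point of the $(x,s)$ plane.
\begin{itemize}
\item A \emph{crossing} $e$ takes place whenever two lines $\lambda$ and $\mu$ meet, $\lambda$ being the one with the larger velocity. For every $y$, a gate $\gamma_{e,y}$ acts on the sites $(\lambda,y)$ and $(\mu,y)$.
\item A \emph{kick} $e$ takes place on every line $\lambda$ at every time in $\frac12+\Z$. Gates $w_{e,y}$ act on the sites $(\lambda,y)$ and $(\lambda,y+1)$, first for even $y$ and then for odd $y$.
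\end{itemize}
The set of events is invariant under $(x,s)\mapsto(x,s+1)$. \emph{Two events which differ by an integer time translation carry the same gates.} Apart from this constraint all gates are independent. Since no velocity vanishes, distinct events on one line have distinct positions and therefore independent gates.

The gates $w_{e,y}$ are Haar distributed on $U(q^2)$. The gates $\gamma_{e,y}$ are distributed as
\[
(u_1\otimes u_2)\,g\,(u_3\otimes u_4),
\]
where the five matrices are independent, the $u_i$ are Haar distributed on $U(q)$, and $g$ is a random element of $U(q^2)$. We use three conditions on $g$.
\begin{quote}
{\bf (DU)} Almost surely, the partial transpose of $g$ is unitary.

{\bf (Int)} With positive probability, $g$ is not a tensor product.

{\bf (Supp)} The identity belongs to the support of the law of $g$.
\end{quote}
For qubits they hold with $g=\e^{iJ\sigma^z\otimes\sigma^z}$ and $J$ uniform in $[0,J_0]$, however small $J_0>0$ is.

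Call a time \emph{regular} if no event takes place at it. For regular $s\leq s'$, let $\alpha_{s,s'}$ be the automorphism of $\cA$ obtained by applying $X\mapsto UXU^*$ for all the gates $U$ between $s$ and $s'$, in chronological order. Let $\theta$ be the relabelling of the lines by $(\kappa,n)\mapsto(\kappa,n-v_\kappa)$, so that $\theta\lambda$ is the line $\lambda$ delayed by one period. We use the same letter for the induced automorphism of $\cA$. The Floquet automorphism is $\alpha=\theta^{-1}\alpha_{0,1}$, and periodicity gives
\begin{equation}\label{eq:floquet}
\alpha^t=\theta^{-t}\alpha_{0,t},\qquad t\in\mathbb N .
\end{equation}

\begin{remark}
Number the lines from left to right at each time. The sites then form the lattice $\Z^2$, and a crossing acts on horizontal neighbours by $\gamma_{e,y}$ followed by a swap. Condition {\bf (DU)} says that this gate is dual-unitary \cite{BKP19}. Because the velocities add up to zero there is no net shift, and $\alpha$ is a nearest neighbour circuit of finite depth. Circuits built on arrangements of lines with more than two slopes appear in \cite{JKI21,KP23}, and circuits which are dual-unitary in one of two space directions in \cite{SMF22}.
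\end{remark}

\begin{remark}\label{rem:symmetry}
The class of circuits just described is stable under the reflection $x\mapsto-x$ and under time reversal. Both change the signs of the velocities. Time reversal also replaces the gates by their adjoints, which preserves the three conditions, and exchanges the two layers of a kick, which amounts to shifting $y$ by one.
\end{remark}

\subsection{Asymptotic freeness}

Our main result is the following.

\begin{theorem}\label{thm:free}
Assume {\bf (DU)}, {\bf (Int)} and {\bf (Supp)}. Then, almost surely, for all $k\geq1$ and all $A_1,\dots,A_k,B_1,\dots,B_k\in\cA$ of trace zero,
\begin{equation}\label{eq:free}
\lim_{t\to\infty}\tau\big(\alpha^t(A_1)B_1\cdots\alpha^t(A_k)B_k\big)=0 .
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:free}
Under the same assumptions, almost surely, all mixed moments of $\alpha^t(\cA)$ and $\cA$ converge to those of the free product $(\cA,\tau)*(\cA,\tau)$. In particular, for self-adjoint $A,B\in\cA$, the spectral distribution of $\alpha^t(A)+B$ under $\tau$ converges weakly to the free convolution of those of $A$ and $B$, and
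\[
\lim_{t\to\infty}\big\|[\alpha^t(A),B]\big\|_2^2=2\,\|A-\tau(A)\one\|_2^2\,\|B-\tau(B)\one\|_2^2 .
\]
\end{corollary}

\begin{proof}
In \eqref{eq:otoc}, split each letter into a scalar and a traceless part. The term in which all letters are traceless tends to zero. By cyclicity, every other term is a multiple of a shorter word. The free product trace obeys the same recursion, so the first claim follows by induction on $k$. The other two are statements about moments of uniformly bounded operators.
\end{proof}

\begin{remark}
The limit is taken along all integers, for a fixed realization of the gates. There is no average over time, space or disorder.
\end{remark}

\subsection{Fronts}

For a set $F$ of sites, let $P_F$ be the normalized partial trace over $F$. It is the orthogonal projection onto the operators which are trivial on $F$, and it contracts both $\|\cdot\|$ and $\|\cdot\|_2$. We write $P_\lambda$ when $F$ is the whole line $\lambda$, and $P_{\lambda,G}$ when $F=\{\lambda\}\times G$.

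At a given time, a line is \emph{ahead} of $\lambda$ if it lies strictly on the side towards which $\lambda$ moves.

\begin{definition}
A local operator $X$ has a \emph{front} on $\lambda$ at the regular time $s$ if $P_\lambda X=0$ and $X$ is trivial on all the lines which are ahead of $\lambda$ at time $s$.
\end{definition}

\begin{definition}
A random operator is \emph{admissible} if it is a bounded measurable function of finitely many gates and is supported in a deterministic finite set of sites.
\end{definition}

Admissibility is preserved by partial traces and by evolution over a finite time. The next theorem is the main ingredient in the proof of Theorem~\ref{thm:free}.

\begin{theorem}\label{thm:fronts}
Assume {\bf (DU)} and {\bf (Int)}. Let $A$ be a local operator of trace zero and let $\eps>0$. There are $+$-lines $\lambda_1,\dots,\lambda_\ell$ such that, for every large enough regular time $T$,
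\[
\E\Big\|\alpha_{0,T}(A)-\sum_{i=1}^\ell X_i\Big\|_2\leq\eps ,
\]
where each $X_i$ is admissible and has a front on $\lambda_i$ at time $T$.
\end{theorem}

Thus no part of an observable stays localized, and no part travels only to the left or only at the intermediate velocity.

\section{Formation of fronts}\label{sec:fronts}

In this section we assume {\bf (DU)} and {\bf (Int)}.

\subsection{A single crossing}

Fix an orthonormal basis of $M_q(\C)$ for the normalized trace which consists of unitaries and contains $\one$, for example the Weyl matrices. For a line $\lambda$ and a finite set $S\subset\Z$, let $\cW_{\lambda,S}$ be the set of tensor products of basis elements on $\lambda$ whose factors differ from $\one$ exactly on $S$. Every local operator has an orthogonal expansion
\begin{equation}\label{eq:expansion}
X=\sum_S X_{\lambda,S},\qquad X_{\lambda,S}=\sum_{\sigma\in\cW_{\lambda,S}}\sigma X_\sigma ,
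\end{equation}
with $X_\sigma$ trivial on $\lambda$. Note that $X_{\lambda,\emptyset}=P_\lambda X$.

Let $u$ be a tensor product of independent Haar unitaries on the sites of $\lambda$. Under conjugation by $u$, the spans of the sets $\cW_{\lambda,S}$ are irreducible and pairwise inequivalent. Schur's orthogonality relations therefore give, for any linear map $L$ with values in $\cA$,
\begin{equation}\label{eq:schur}
\E_u\|L(uXu^*)\|_2^2=\sum_S(q^2-1)^{-|S|}\sum_{\sigma,\sigma'\in\cW_{\lambda,S}}\|L(\sigma'X_\sigma)\|_2^2 .
\end{equation}

We write $\Gamma$ for the automorphism of a crossing of $\lambda$ and $\mu$, either of which may be the faster line. The following property of dual-unitary gates is well known \cite{BKP19,CL20}.

\begin{lemma}\label{lem:protect}
If $X$ is trivial on $\mu$, then $\Gamma(X)_{\lambda,S}=\Gamma(X_{\lambda,S})$ for all $S$. Consequently, a front on a $+$-line or a $-$-line $\lambda$ persists at all later times, and the norms $\|X_{\lambda,S}\|_2$ change only at the kicks of $\lambda$.
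\end{lemma}

\begin{proof}
Write a gate as $\gamma=\sum_{i,j}e_{ij}\otimes\gamma_{ij}$, the first factor being on $\lambda$. Both of its partial transposes are unitary, so $\sum_i\gamma_{ij}\gamma_{ik}^*=\delta_{jk}\one$. Hence the normalized partial trace of $\gamma(a\otimes\one)\gamma^*$ over the first factor is $\tau(a)\one$. It follows that $P_{\lambda,\{y\}}\Gamma(X)=\Gamma(P_{\lambda,\{y\}}X)$ for every $y$, which is the first claim.

A line with an extreme velocity is never overtaken. Every line which crosses it comes from ahead, where the operator is trivial. Events which do not involve $\lambda$ are isometric and commute with the $P_{\lambda,\{y\}}$, and a kick of $\lambda$ commutes with $P_\lambda$. This gives the second claim.
\end{proof}

Let $P_2$ be the normalized partial trace over the second factor of $\C^q\otimes\C^q$, and consider
\[
\frac1{q^2-1}\sum_{\sigma\neq\one}\E\big\|P_2\big(g(\sigma\otimes\one)g^*\big)\big\|_2^2 ,
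\]
where $\sigma$ runs over our basis. Let $r$ be the maximum of this number and of the one obtained by exchanging the two factors. If $r=1$ then almost surely $g$ normalizes one of the factors, so it is a tensor product. Hence {\bf (Int)} gives
\[
r<1,\qquad \varrho:=\frac{1+2r}3<1 .
\]

\begin{lemma}\label{lem:emit}
Let $X$ be a deterministic local operator which is trivial on $\mu$, and let $G\subset\Z$. Then $\|P_{\mu,G}\Gamma(X)\|_2$ depends only on the gates with $y\in G$, and
\[
\E\|P_{\mu,G}\Gamma(X)\|_2^2\leq\sum_S r^{|S\cap G|}\|X_{\lambda,S}\|_2^2 .
\]
\end{lemma}

\begin{proof}
The gates with $y\notin G$ commute with $P_{\mu,G}$ and are isometric. The law of $\Gamma$ is unchanged if it is preceded by independent Haar unitaries on $\lambda$, so we may use \eqref{eq:schur} with $L=P_{\mu,G}\Gamma$. Since $X_\sigma$ is trivial on both lines, for $\sigma'\in\cW_{\lambda,S}$ we have
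\[
\|L(\sigma'X_\sigma)\|_2^2=\|X_\sigma\|_2^2\prod_{y\in S\cap G}\big\|P_{\mu,\{y\}}(\gamma_y\sigma'_y\gamma_y^*)\big\|_2^2 .
\]
The average of the product over $\sigma'$ and over the independent gates $\gamma_y$ is at most $r^{|S\cap G|}$.
\end{proof}

\subsection{A key contraction}

By Lemma~\ref{lem:emit}, a front excites the lines it meets. Such a line then runs through the bulk of the operator, about which we know nothing, and the excitation could be erased there. The next lemma shows that at most one third of it is erased on average. Its proof is Bessel's inequality relative to a conditional expectation, as in the theory of Pimsner--Popa bases \cite{PP86}.

\begin{lemma}\label{lem:contraction}
Let $X$ be a local operator which is trivial on $\mu$ and satisfies $P_\lambda X=0$. Let $\beta$ be an automorphism of $\cA$ such that
\begin{equation}\label{eq:beta}
P_\mu\beta(Z)=\tau(Z)\one\quad\text{for every local $Z$ supported on $\mu$.}
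\end{equation}
If $X$ and $\beta$ are deterministic, then $\E\|P_\mu\beta\Gamma(X)\|_2^2\leq\varrho\|X\|_2^2$.
\end{lemma}

\begin{proof}
Let $\mathcal C$ be the algebra of operators which are trivial on $\mu$. If $\sigma'\neq\sigma''$ are basis strings on $\mu$ and $C,C'\in\mathcal C$, then \eqref{eq:beta} gives $\tau(C^*\beta(\sigma'\sigma''^*)C')=0$. The subspaces $\beta(\sigma')^*\mathcal C$ are thus mutually orthogonal. For any $Y$, the projection of $\beta(Y)$ on the closure of $\beta(\sigma')^*\mathcal C$ has norm $\|P_\mu\beta(\sigma'Y)\|_2$. Therefore
\begin{equation}\label{eq:bessel}
\sum_{\sigma'}\|P_\mu\beta(\sigma'Y)\|_2^2\leq\|Y\|_2^2 .
\end{equation}

The law of $\Gamma$ is unchanged if it is followed by independent Haar unitaries on $\mu$. Apply \eqref{eq:schur} on the line $\mu$ to the operator $\Gamma(X)$, with $L=P_\mu\beta$, and bound the sum over $\sigma'$ by \eqref{eq:bessel}. As $q^2-1\geq3$, we get
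\[
\E\|P_\mu\beta\Gamma(X)\|_2^2\leq\sum_S3^{-|S|}\,\E\|\Gamma(X)_{\mu,S}\|_2^2\leq\frac13\|X\|_2^2+\frac23\,\E\|P_\mu\Gamma(X)\|_2^2 .
\]
Since $X_{\lambda,\emptyset}=0$, Lemma~\ref{lem:emit} bounds the last expectation by $r\|X\|_2^2$.
\end{proof}

\subsection{Absorption}

We now prove Theorem~\ref{thm:fronts}. To \emph{absorb} a line $\mu$ at some time means to replace the current operator $X$ by $P_\mu X$. The piece $X-P_\mu X$ is put aside and follows the true dynamics from then on. At any later time, the true evolution of the initial operator is the sum of what remains and of the evolved pieces.

A \emph{wall} is a straight trajectory in the $(x,s)$ plane which is not one of our lines, and which is crossed by lines only at regular times. All but countably many trajectories of a given velocity are walls.

\begin{proposition}\label{prop:convert}
Let $X$ be admissible, with a front at time $s$ on a line $\lambda$ of positive velocity. For every $\eps>0$ and every large enough regular $T$ we can write $\alpha_{s,T}(X)=R+X'$, where $\E\|R\|_2\leq\eps$ and $X'$ is a finite sum of admissible operators with fronts on $+$-lines or $-$-lines at time $T$. If $\lambda$ is a $+$-line, only $-$-lines are needed.
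\end{proposition}

\begin{proof}
Choose a wall of velocity $v_0$ which at time $s$ lies to the left of $\lambda$ and of the support of $X$. It never meets $\lambda$ afterwards. Let $\Omega$ be the closed region between the wall and $\lambda$ after time $s$. Lines leave $\Omega$ in only two ways: $-$-lines cross the wall and, if $\lambda$ is a $0$-line, $+$-lines overtake $\lambda$. We run the dynamics and absorb each line as it leaves. In the second case we do so immediately after the crossing, and regard the crossing and the absorption as one operation.

The remaining operator $R(T)$ is always trivial on the lines outside $\Omega$. Hence each piece put aside has a front on the absorbed line, and this front persists by Lemma~\ref{lem:protect}. It is enough to prove that $\E\|R(T)\|_2^2\to0$.

Events outside $\Omega$ have no effect on $R(T)$ and we omit them. Thus $R(T)$ is obtained from $X$ by a sequence of operations, each of which is located at a point of $\Omega$ and contracts $\|\cdot\|_2$. Operations involving disjoint sets of lines commute. We may therefore perform them in any order which is chronological along each line.

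In any such order the property $P_\lambda(\cdot)=0$ is preserved. This is clear for kicks and for operations which do not involve $\lambda$. If a line $\mu$ crosses $\lambda$ coming from ahead, this is the first operation on $\mu$, so Lemma~\ref{lem:protect} applies. If $\mu$ overtakes $\lambda$ and is absorbed, we use the identity $P_\lambda P_\mu\Gamma=P_\mu P_\lambda$.

Let $\mu_1,\mu_2,\dots$ be the $-$-lines which meet $\lambda$ after time $s$, in this order. Let $\Omega_n$ be the bounded part of $\Omega$ which lies on $\mu_n$ or to its left. Every line which meets $\mu_n$ passes from its left to its right. So we may first perform the operations strictly to the left of $\mu_n$, then those on $\mu_n$, and then the others. Let $Y_n$ be the operator obtained after the first stage and $X_n$ the one obtained after the second. Then $\|Y_n\|_2\leq\|X_{n-1}\|_2$, and $\|R(T)\|_2\leq\|X_n\|_2$ once $T$ is later than all of $\Omega_n$. Moreover
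\[
X_n=P_{\mu_n}\beta_n\Gamma_n(Y_n),
\]
where $\Gamma_n$ is the crossing of $\lambda$ and $\mu_n$, and $\beta_n$ is the composition of the later events on $\mu_n$ up to the wall.

The operator $Y_n$ is trivial on $\mu_n$ and $P_\lambda Y_n=0$. Since $\mu_n$ meets every other line at most once, repeated use of Lemma~\ref{lem:protect} shows that $\beta_n$ satisfies \eqref{eq:beta} with $\mu=\mu_n$.

Let $(x_n,s_n)$ be the location of $\Gamma_n$. The points $(x_n,s_n+j)$ lie strictly to the right of $\lambda$ for $j<0$, and strictly to the right of $\mu_n$ for $j>0$. Hence no other event in $\Omega_n$ carries the gates of $\G!amma_n$. As $x_n\to\infty$, the admissible operator $X$ does not depend on these gates for large $n$. For such $n$ the pair $(Y_n,\beta_n)$ is independent of $\Gamma_n$, and Lemma~\ref{lem:contraction} yields
\[
\E\|X_n\|_2^2\leq\varrho\,\E\|X_{n-1}\|_2^2 .
\]
Since $\varrho<1$, the proposition follows.
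\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fronts}]
We first obtain the decomposition with fronts on both $+$-lines and $-$-lines. This statement is invariant under reflection, so we may assume that $v_0>0$.

At time $0$, place a wall of velocity $v_0$ to the left of the support of $A$ and a wall of velocity $v_-$ to its right. Absorb every line which leaves the region between them, until the two walls meet. The lines which leave on the left are $-$-lines. Those which leave on the right are $0$-lines or $+$-lines, and they move to the right. So each of the finitely many pieces put aside is admissible and has a front on the absorbed line. What remains at the end is trivial on every line and has trace $\tau(A)=0$, hence it vanishes. Applying Proposition~\ref{prop:convert} to each piece with a front on a $0$-line gives the announced decomposition, with an arbitrarily small error.

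Now let $v_0$ have either sign. We apply the mirror image of Proposition~\ref{prop:convert} to each of the finitely many terms with a front on a $-$-line. Up to another arbitrarily small error, this leaves only fronts on $+$-lines. By Lemma~\ref{lem:protect} the decomposition carries over to all later times, with the same lines and the same error.
\end{proof}

\section{Proof of Theorem~\ref{thm:free}}\label{sec:free}

\subsection{Spreading of a front}

Averages of squared coefficients under Haar gates evolve according to a classical Markov chain, see for instance \cite{NVH18,KRPS18}. We recall it. One layer of a kick partitions $\Z$ into pairs $\{y,y+1\}$. Given $S\subset\Z$, each pair which misses $S$ stays empty. Each pair which meets $S$ is replaced, independently, by $\{y\}$, $\{y+1\}$ or $\{y,y+1\}$, with respective probabilities
\[
\frac1{q^2+1},\qquad\frac1{q^2+1},\qquad\frac{q^2-1}{q^2+1}.
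\]
These are the relative dimensions of the three corresponding subspaces of traceless two-site operators. By Schur's lemma, if a layer on $\lambda$ is independent of $X$, then on average it acts on the weights $\|X_{\lambda,S}\|_2^2$ by this transition kernel. Let $(S_n)$ be the chain obtained by alternating the two partitions.

\begin{lemma}\label{lem:chain}
There is $c>0$ such that, for every finite non-empty $S_0$, some $C<\infty$, all $n$ and all sets of integers $F\subset[-n/2,n/2]$,
\[
\pp(S_n\cap F=\emptyset)\leq q^{-2|F|}+C\e^{-cn}.
\]
\end{lemma}

\begin{proof}
We use the standard coupling of oriented percolation \cite{Du84}. Draw in advance the outcome of every pair in every layer. The chain is then monotone in its initial state. Let $\bar S_n$ be the chain started from $\Z$. The Bernoulli product measure of density $1-q^{-2}$ is invariant, so $\pp(\bar S_n\cap F=\emptyset)\leq q^{-2|F|}$.

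The sets $S_n$ and $\bar S_n$ agree on $I_n=[\min S_n,\max S_n]$ when $S_0$ is a single point, which we may assume by monotonicity. Indeed, if they agree on $I_n$, then a pair which meets $I_n$ meets $S_n$ if and only if it meets $\bar S_n$. So $S_{n+1}$ and $\bar S_{n+1}$ agree on the union of these pairs, which contains $I_{n+1}$.

From one layer to the next, the pair containing $\max S_n$ moves one step to the right with probability $q^2/(q^2+1)\geq4/5$, and one step to the left otherwise. The symmetric statement holds for $\min S_n$. By Hoeffding's inequality, $I_n\supset[-n/2,n/2]$ outside an event of probability at most $C\e^{-cn}$.
\end{proof}

\begin{proposition}\label{prop:detect}
Let $X$ be admissible, with a front on a $+$-line $\lambda$ at time $T$. There are $C,c>0$ with the following property. Let $e$ be a crossing of $\lambda$ with a line $\nu$ at a large enough time $s$, and let $Y$ be the evolution of $X$ just after $e$. Let $\cG$ be the $\sigma$-algebra generated by a deterministic family of gates, none of which belongs to a kick of a $+$-line. Let $G\subset[-s/2,s/2]$ be a $\cG$-measurable set of integers such that the gates $\gamma_{e,y}$, $y\in G$, are not in the family. Then
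\[
\E\big[\|P_{\nu,G}Y\|_2^2\,\big|\,\cG\big]\leq C\big(\varrho^{|G|}+\e^{-cs}\big).
\]
\end{proposition}

\begin{proof}
Only events on $\lambda$ or behind it act on the operator. Hence, from some deterministic time $T'$ on, the operator depends only on gates whose position is strictly to the left of the current position of $\lambda$. Conditionally on $\cG$, each later kick of $\lambda$ thus consists of Haar gates independent of the operator. The other events leave the weights unchanged, by Lemma~\ref{lem:protect}. So the conditional expectations of the weights follow the chain $(S_n)$. At time $T'$ these weights have bounded total mass and are carried by a fixed finite collection of non-empty sets. There are $n\geq2(s-T')-2\geq s$ layers between $T'$ and $e$.

For the same reason Lemma~\ref{lem:emit} applies conditionally to the crossing $e$. It remains to bound $\E\,r^{|S_n\cap G|}$ for a fixed $G$. Let $F$ contain each point of $G$ independently with probability $1-r$. By Lemma~\ref{lem:chain},
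\[
\E\,r^{|S_n\cap G|}=\pp(S_n\cap F=\emptyset)\leq\Big(r+\frac{1-r}{q^2}\Big)^{|G|}+C\e^{-cn}\leq\varrho^{|G|}+C\e^{-cs}.\qedhere
\]
\end{proof}

\subsection{Isolated blocks}\label{ssec:blocks}

We use Voiculescu's theorem \cite{Vo91} in its almost sure form \cite[Theorem~5.4.10]{AGZ10}: a Haar unitary of size tending to infinity is almost surely asymptotically free from any finite, uniformly bounded family of deterministic matrices whose joint $*$-distribution converges.

\begin{lemma}\label{lem:V}
Let $k,K\geq1$ and $\eps>0$. There are $W>K$ and a unitary $V$ on a chain of $W$ sites such that
\[
\big|\tau\big(V\sigma_1V^*\sigma_1'\cdots V\sigma_kV^*\sigma_k'\big)\big|\leq\eps\,q^{-4kK}
\]
for all basis strings $\sigma_j,\sigma_j'\neq\one$ supported on the first $K$ sites. Moreover $V$ is a product of finitely many nearest neighbour gates.
\end{lemma}

\begin{proof}
The strings are traceless and finite in number, and their joint distribution does not depend on $W$. For Haar distributed $V$, all these traces therefore tend to zero almost surely as $W\to\infty$. Every unitary is a finite product of two-site gates \cite{BB02}, and swaps turn these into nearest neighbour gates.
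\end{proof}

From now on we assume all three conditions. We fix $k$ and local operators $A_j,B_j$ of trace zero and norm at most one, and we denote the correlator \eqref{eq:otoc} by $F(t)$. By \eqref{eq:floquet},
\[
F(t)=\tau\big(\alpha_{0,t}(A_1)\theta^t(B_1)\cdots\alpha_{0,t}(A_k)\theta^t(B_k)\big).
\]
Fix $\eps\in(0,1)$. The choices in the next three paragraphs do not depend on $t$.

By Theorem~\ref{thm:fronts} there are an integer $T$ and distinct $+$-lines $\lambda_1,\dots,\lambda_\ell$ such that
\begin{equation}\label{eq:decA}
\alpha_{0,T}(A_j)=R_j+\sum_{i=1}^\ell X_{j,i},\qquad\E\|R_j\|_2\leq\eps,
\end{equation}
where $X_{j,i}$ is admissible and has a front on $\lambda_i$ at time $T$. The same theorem for the time-reversed circuit, see Remark~\ref{rem:symmetry}, gives distinct $-$-lines $\mu_1,\dots,\mu_\ell$ and
\begin{equation}\label{eq:decB}
\alpha_{-T,0}^{-1}(B_j)=R_j'+\sum_{i=1}^\ell X'_{j,i},\qquad\E\|R'_j\|_2\leq\eps,
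\end{equation}
where $X'_{j,i}$ is admissible and has a front on $\mu_i$ for the reversed dynamics. We can use the same $T$ and $\ell$ throughout by increasing $T$ and adding zero terms. By periodicity, applying $\theta^t$ to \eqref{eq:decB} decomposes $\alpha_{t-T,t}^{-1}\theta^t(B_j)$ into fronts on the lines $\theta^t\mu_i$.

Choose a $+$-line $\lambda_0$ which at time $0$ is to the right of all the $\lambda_i$ and of the supports of the $A_j$. Choose a $-$-line $\mu_0$ in the same way for the $\mu_i$ and the $B_j$. Whatever the gates are, the forward evolution of $A_j$ is trivial to the right of $\lambda_0$, and the backward evolution of $\theta^t(B_j)$ is trivial to the right of $\theta^t\mu_0$.

Let $C_0\geq1$ be a deterministic bound on all the $\|X_{j,i}\|_2^2$ and $\|X'_{j,i}\|_2^2$. From here on $\varrho$ is the larger of its values for the circuit and for the reversed circuit. Define $\vartheta$, and then choose an integer $m$, so that
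\begin{equation}\label{eq:parameters}
\vartheta=\frac{\eps^2}{4k\ell^3C_0},\qquad\varrho^{\vartheta m}\leq\frac14 .
\end{equation}
Let $W$ and $V$ be given by Lemma~\ref{lem:V} for $K=\ell m$, and write $V$ as a product of $M$ nearest neighbour gates.

\medskip

Now let $t$ be large. Let $\nu$ be the rightmost $0$-line whose last crossing with $\lambda_1,\dots,\lambda_\ell$ precedes its first crossing with $\theta^t\mu_1,\dots,\theta^t\mu_\ell$ by more than $M+1$. We call the time interval between these two crossings the \emph{pause}. Replacing a $0$-line by its left neighbour increases this delay by a fixed positive amount. Hence $\nu$ exists, and the segment $\Sigma$ of $\nu$ between $\lambda_0$ and $\theta^t\mu_0$ has a duration which is bounded uniformly in $t$. It is located at time
\begin{equation}\label{eq:corner}
\frac{|v_-|}{v_++|v_-|}\,t+O(1).
\end{equation}

For $0\leq b\leq t^{1/2}$, \emph{block} $b$ consists of the sites $(\nu,y)$ with $2bW\leq y<(2b+1)W$. We split its first $K$ values of $y$ into sets $G_{b,1},\dots,G_{b,\ell}$ of size $m$. The \emph{ports} of block $b$ are the gates with $y\in G_{b,i}$ at the crossings of $\nu$ with $\lambda_i$ and with $\theta^t\mu_i$, for $1\leq i\leq\ell$.

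To every other gate on $\Sigma$ which acts on a site of block $b$ we assign an \emph{ideal value}. Each of the first $M$ kicks of the pause performs one of the $M$ factors of $V$ on the block, and all remaining ideal values are the identity. The number of gates concerned is at most some $n_0$ independent of $t$. We say that block $b$ is \emph{good} if each of them is within $\eps/(2kn_0)$ of its ideal value in operator norm.

Finally, let $Y_{j,i}$ be the evolution of $X_{j,i}$ just after the crossing of $\lambda_i$ and $\nu$. Let $Y'_{j,i}$ be the backward evolution of $\theta^t(X'_{j,i})$ just beyond the crossing of $\theta^t\mu_i$ and $\nu$.

\begin{lemma}\label{lem:block}
Almost surely, for all large enough $t$ there is a good block $b$ such that, for all $i$ and $j$,
\begin{equation}\label{eq:active}
\|P_{\nu,G_{b,i}}Y_{j,i}\|_2\leq\frac\eps\ell,\qquad\|P_{\nu,G_{b,i}}Y'_{j,i}\|_2\leq\frac\eps\ell .
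\end{equation}
\end{lemma}

\begin{proof}
The gates on $\Sigma$ are independent. By {\bf (Supp)}, each ideal value lies in the support of the law of its gate. So the blocks are good independently of each other, with a probability bounded below uniformly in $t$. Put $N=\lfloor t^{1/4}\rfloor$. By Hoeffding's inequality and the Borel--Cantelli lemma, almost surely there are at least $N$ good blocks for all large $t$. Let $\mathcal B$ be the set of the first $N$ good blocks, and let $\mathcal B=\emptyset$ if there are fewer. This set is measurable for the $\sigma$-algebra $\cG$ generated by the gates which were given an ideal value. These gates include no port and no kick of a $+$-line or a $-$-line.

Fix $i$ and $j$. The projections $Q_b=P_{\nu,G_{b,i}}$ commute, hence
\[
\frac1N\sum_{b\in\mathcal B}\|Q_bY_{j,i}\|_2^2\leq\vartheta C_0+D_t,\qquad D_t=\sum_{\substack{\mathcal S\subset\mathcal B\\|\mathcal S|=\lceil\vartheta N\rceil}}\Big\|\prod_{b\in\mathcal S}Q_b\,Y_{j,i}\Big\|_2^2 .
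\]
By \eqref{eq:corner} the crossing takes place at a time of order $t$, whereas all blocks lie within distance $O(t^{1/2})$ of $y=0$. Proposition~\ref{prop:detect} and \eqref{eq:parameters} thus give
\[
\E D_t\leq C\,2^N\big(4^{-N}+\e^{-c't}\big)
\]
for some $c'>0$. This is summable in $t$, so $D_t\to0$ almost surely. The same argument applies to $Y'_{j,i}$ in the reversed circuit, where the elapsed time is again of order $t$.

We add these $2k\ell$ estimates. Almost surely, for all large $t$, the average over $b\in\mathcal B$ of the sum of the squares of the norms in \eqref{eq:active} is at most $4k\ell\vartheta C_0=(\eps/\ell)^2$. Some block is no worse than the average.
\end{proof}

\subsection{End of the proof}

Take $t$ large and a block $b$ as in Lemma~\ref{lem:block}. We replace the gates attached to this block by their ideal values. We do so \emph{only on $\Sigma$}, and keep all other occurrences of the same gates. This changes each $\alpha_{0,t}(A_j)$ by at most $\eps/k$ in operator norm, and hence $F(t)$ by at most $\eps$.

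In the modified circuit, the block is decoupled from all other sites during the pause and undergoes the unitary $V$. Pick a regular time $s$ in the pause. Let $\beta_1$ and $\beta_2$ be the modified evolutions over $[0,s]$ and $[s,t]$, with the factors of $V$ left out. The modified evolution over $[0,t]$ is then $X\mapsto\beta_2(V\beta_1(X)V^*)$. With $a_j=\beta_1(A_j)$ and $a_j'=\beta_2^{-1}\theta^t(B_j)$ we obtain
\begin{equation}\label{eq:reduce}
|F(t)|\leq\eps+\big|\tau\big(Va_1V^*a_1'\cdots Va_kV^*a_k'\big)\big| .
\end{equation}
Let $P$ be the partial trace over the first $K$ sites of the block. We need two facts.

First, \emph{$a_j$ and $a_j'$ are trivial on the other $W-K$ sites of the block}. Indeed, the evolution of $A_j$ is trivial on $\nu$ until $\nu$ crosses $\lambda_0$, and all later gates of $\beta_1$ which involve these sites are the identity. The argument for $a'_j$ is the same, with $\theta^t\mu_0$ in place of $\lambda_0$.

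Second,
\begin{equation}\label{eq:centered}
\|Pa_j\|_2\leq\|R_j\|_2+\eps,\qquad\|Pa_j'\|_2\leq\|R'_j\|_2+\eps .
\end{equation}
To see this, note that the modifications take place after time $T$, and follow a term $X_{j,i}$ of \eqref{eq:decA} through the modified circuit. Until $\lambda_i$ crosses $\nu$, the line $\nu$ is ahead of the front, so the modifications have no effect. At this crossing the gates with $y\in G_{b,i}$ are ports and are unchanged. Every other gate of this crossing, and every later gate of $\beta_1$, is trivial on $\{\nu\}\times G_{b,i}$. It therefore commutes with $P_{\nu,G_{b,i}}$. So the contribution of $X_{j,i}$ to $Pa_j$ has norm at most $\|P_{\nu,G_{b,i}}Y_{j,i}\|_2$. Summing over $i$ and using \eqref{eq:active} gives the first bound in \eqref{eq:centered}. The second follows by time reversal.

By the first fact, we can write
\[
a_j-Pa_j=\sum_{\sigma\neq\one}\sigma\,a_{j,\sigma},\qquad a'_j-Pa'_j=\sum_{\sigma\neq\one}\sigma\,a'_{j,\sigma},
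\]
where $\sigma$ runs over the fewer than $q^{2K}$ non-trivial basis strings on the first $K$ sites. The coefficients $a_{j,\sigma}=P(\sigma^*a_j)$ and $a'_{j,\sigma}=P(\sigma^*a'_j)$ have norm at most one and are trivial on the whole block. If we use these centered operators in \eqref{eq:reduce}, the trace becomes a sum of fewer than $q^{4kK}$ products
\[
\tau\big(V\sigma_1V^*\sigma_1'\cdots V\sigma_kV^*\sigma_k'\big)\ \tau\big(a_{1,\sigma_1}a'_{1,\sigma'_1}\cdots a_{k,\sigma_k}a'_{k,\sigma'_k}\big).
\]
By Lemma~\ref{lem:V} this sum has modulus at most $\eps$.

The centered operators have norm at most two. We center the $2k$ factors one at a time, using $|\tau(XYZ)|\leq\|X\|\,\|Y\|_2\,\|Z\|$ and \eqref{eq:centered}. This shows that, almost surely,
\[
\limsup_{t\to\infty}|F(t)|\leq2\eps+4^k\sum_{j=1}^k\big(\|R_j\|_2+\|R_j'\|_2+2\eps\big).
\]
The expectation of the right-hand side is at most $(2+4^{k+1}k)\eps$, and the left-hand side does not depend on $\eps$. Hence $F(t)\to0$ almost surely.

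The traceless elements of $\cA$ contain a countable norm dense set of local operators, and \eqref{eq:otoc} is norm continuous in its arguments, uniformly in $t$. So \eqref{eq:free} holds for all $k$ and all traceless observables on a single event of probability one.\qed

\section{The degenerate cases}\label{sec:degenerate}

\subsection{The non-interacting case}

Condition {\bf (Int)} cannot be removed. Without it, free independence is replaced by tensor independence.

\begin{proposition}
Suppose that $g$ is almost surely a tensor product. Then, almost surely, for all local $A$ and $B$, the operators $\alpha^t(A)$ and $B$ have disjoint supports for large $t$. Consequently, under {\bf (DU)} and {\bf (Supp)}, the conclusion of Theorem~\ref{thm:free} holds if and only if {\bf (Int)} does.
\end{proposition}

\begin{proof}
The lines evolve separately, so $\alpha_{0,t}(A)$ is supported on the same finite set of lines as $A$. No velocity vanishes, so for large $t$ the operator $\theta^t(B)$ is supported on other lines. If $A$ and $B$ are traceless local unitaries, then $\tau(\alpha^t(A)B\alpha^t(A^*)B^*)=1$ for large $t$, and \eqref{eq:free} fails.
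\end{proof}

\subsection{Cases left open}

The proof uses each feature of the model. Dual-unitarity keeps the fronts alive. The second space dimension provides many independent blocks along the corner. The third velocity provides a line which spends only a bounded time in the intersection of the two cones, and {\bf (Supp)} allows part of this line to be isolated. We therefore make no claim about one-dimensional brickwork circuits, translation invariant circuits, or circuits all of whose gates are Haar distributed.

We obtain no rate of convergence. Good blocks are very rare, and the argument is unlikely to capture the true speed of decay. Finally, Theorem~\ref{thm:free} concerns two times. It gives joint freeness of $\cA,\alpha^{t_1}(\cA),\dots,\alpha^{t_n}(\cA)$ in the iterated limit where $t_n\to\infty$ first, then $t_{n-1}\to\infty$, and so on. We do not know whether this remains true when all the gaps tend to infinity together.

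\end{document}
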